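# Exact critical temperatures from the trained weights of a convolutional neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convolutional neural network (CNN) trained only to classify temperatures is known to display the 2D Ising transition in its weights, to within a few percent. We prove that the weights contain the exact critical point. For general lattice systems, the trained weights of a CNN with one analytic filter are almost surely singular exactly where the local statistics are. For the 2D Ising model and a ReLU network, the steepest step of the weight matrix gives the critical inverse temperature with error $O((\log n/n)^{4/5}+\log L/L)$ from $n$ configurations of size $L\times L$, and its height gives the exponent $1/8$. The power $4/5$ is optimal for this architecture. Average pooling improves the error to $O(1/n+\log L/L)$.

---

A phase transition is usually located through an order parameter, which must first be guessed. Machine learning offers several ways around this guess, including phase classifiers [1], principal component analysis [2] and learning by confusion [3].

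Tanaka and Tomiya [4] found a particularly direct one. They trained a CNN to predict the temperature of Ising configurations and saw a boundary in its last weight matrix $W$. A tanh fit to the summed weights $W_{\rm sum}(\beta)$ reproduced $\beta_c=\frac12\log(1+\sqrt2)$ to 2–8%.

The closest later works explain parts of this observation. Kashiwa, Kikuchi and Tomiya [5] used numerics and simplified parametrizations to relate the weights to the magnetization or the free energy, and proposed examining their second derivative. Aoki, Fujita and Kobayashi [6] showed that the biases of an optimal classifier encode the free energy. Other indicators have been analyzed through optimal predictors [7] and the Fisher information [8,9], and adjacent distributions have been compared without any network [10]. Rigorous rates are known for zero-temperature first-order transitions with a known conjugate observable, again without a network [11].

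To our knowledge, none of these works proves that the weights produced by training give a consistent estimate of a critical point. We prove this here, with both layers trained. Our prescription replaces the tanh fit by the position of the largest difference between adjacent rows of $W$. It needs neither the Hamiltonian nor an order parameter. Theorem 1 treats general systems, and Theorems 2 and 3 give the rates in Table I. This letter contains no numerical experiments.

| Readout | Network | Error in $\beta_c$ |
|---|---|---|
| tanh fit [4] | strided | 2–8% observed; can stay biased as $L,n\to\infty$ |
| steepest step | strided | $O((\log n/n)^{4/5}+\log L/L)$ |
| steepest step | pooled | $O(1/n+\log L/L)$ |
| any estimator | input of the strided network, $L=\infty$ | at least $c\,n^{-4/5}$ |

**Table I.** Accuracy for the square-lattice Ising model. The last three rows are proved below.

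---

We begin with the network. Spins take finitely many real values, and $\sigma_x$ denotes the pattern on a cubic patch of side $N_f$ at position $x$. The $D=PN_c$ hidden units and the $N$ outputs are

$$
u^{X,a}(\sigma)=\frac1{|\mathcal X_X|}\sum_{x\in\mathcal X_X}\varphi(F^a\cdot\sigma_x+b^a),\qquad
y_I=\frac{e^{W_I\cdot u}}{\sum_Je^{W_J\cdot u}}, \tag{1}
$$

where $X=1,\dots,P$ and $a=1,\dots,N_c$. Biases $b^a$, when present, are counted as part of $F$. All patches lie at distance at least $L/10$ from the boundary. We consider two choices of the sets $\mathcal X_X$.

- In the *strided* network, each $\mathcal X_X$ is a single patch. With stride $L/4$, $P=16$, ReLU activation and no biases, this is the architecture of Ref. [4].
- In the *pooled* network, $P=1$ and $\mathcal X_1$ contains all patches in the central square of side $L/2$.

For the training set, divide a window $[\beta_-,\beta_+]\subset(0,\infty)$ into $N$ bins of width $h$. Draw one independent equilibrium configuration at each of the $n=NM$ values $\beta_i=\beta_-+(i-\frac12)(\beta_+-\beta_-)/n$. The label $I$ of a configuration is its bin. Let $p_I=(p_I^X)_X$ be the histograms of the patterns in $\mathcal X_X$ over class $I$, and let $\langle\cdot\rangle_{\mathcal T}$ be the average over the training set.

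The error function is the cross entropy with an optional weight decay $\lambda\ge0$:

$$
E=-\langle\log y_{\rm label}\rangle_{\mathcal T}+\frac{\lambda}{2N}\sum_I\|W_I\|^2 .
$$

Differentiation gives

$$
g_I:=-N\frac{\partial E}{\partial W_I}=f_I-\nabla G(W_I)-\lambda W_I, \tag{2}
$$

$$
f_I^{X,a}=\sum_\tau p_I^X(\tau)\,\varphi(F^a\cdot\tau+b^a),\qquad
G(w)=\Big\langle\frac{e^{w\cdot u}}{Z}\Big\rangle_{\mathcal T},\qquad
Z=\frac1N\sum_Je^{W_J\cdot u}.
$$

Here $Z$ is held fixed in $\nabla G$. The function $G$ is convex and is *the same for every row*.

> **Algorithm**
>
> Set $W^{(0)}=0$ and draw $F^{(0)}$ with independent centered Gaussian entries.
>
> **for** $j=0,\dots,k-1$ **do**
>
> - Draw the step size $\eta_j$ independently and uniformly from $[\eta,2\eta]$.
> - Set $W_I^{(j+1)}=W_I^{(j)}+\eta_j\,U_j(g_I^{(0)},\dots,g_I^{(j)})$ for every $I$.
> - Update $F$ in the same way, using $-\nabla_FE$.
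>
> **end for**

The maps $U_j$ act componentwise and are real analytic, with $U_0'>0$. This covers gradient descent, momentum, and Adam [12] with its regulator inside the square root.

Write $\Delta W_I=W_{I+1}-W_I$. Our estimator is

$$
\hat\beta_r=\beta_-+\hat Ih,\qquad \hat I\in\arg\max_I\|\Delta^rW_I\|. \tag{3}
$$

The steepest step is the case $r=1$. Below, positive constants $c,C$ may change from line to line. They never depend on $L$, $n$ or $N$.

Two lemmas describe what training does to the rows. The first shows that it cannot create a singularity.

**Lemma 1.** *Fix $k$ and $K$, and suppose $\|F^{(0)}\|\le K$. Then all parameters up to step $k$ are bounded by a constant. There is a real analytic map $\Phi_k$, common to all rows, with $W_I^{(k)}=\Phi_k(p_I)$. Its derivatives of each order are bounded by constants on the set of histograms. Moreover,*

$$
\|\Delta W_I^{(k)}\|\le C\max_{j<k}\|\Delta f_I^{(j)}\|. \tag{4}
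$$

*Proof.* Suppose the parameters are bounded up to step $j$. Then $u$, $\nabla_Fu$ and $1/Z$ are bounded, so the derivatives of $G$ are bounded on bounded sets. Also $\|\nabla_FE\|\le2\max_I\|W_I\|\max\|\nabla_Fu\|$. Hence the parameters at step $j+1$ are bounded.

Now regard the realized sequences $F^{(j)}$, $G^{(j)}$ and $\eta_j$ as given. By Eq. (2), the recursion for row $I$ depends on $I$ only through the vectors $f_I^{(j)}$, which are linear in $p_I$. The recursion composes finitely many analytic maps with bounded derivatives. This gives both $\Phi_k$ and Eq. (4). ∎

The second lemma shows that a random step is unlikely to erase a difference between rows.

**Lemma 2.** *Let $v,w$ be fixed vectors, let $0<\varepsilon\le1$, and let $\eta'$ be uniform on $[\eta,2\eta]$. With probability at least $1-2\varepsilon$,*

$$
\|v+\eta'w\|\ge\frac\varepsilon3\max(\|v\|,\eta\|w\|).
$$

*Proof.* We may assume $w\ne0$. Let $\eta_*$ minimize $\|v+\eta_*w\|$ over the real line. Then $\|v+\eta'w\|\ge|\eta'-\eta_*|\,\|w\|\ge\varepsilon\eta\|w\|$, except with probability $2\varepsilon$. On the same event, $\|v\|\le\|v+\eta'w\|+2\eta\|w\|\le(3/\varepsilon)\|v+\eta'w\|$. ∎

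The direction of step $j$ is determined before $\eta_j$ is drawn. Applying Lemma 2 at each step, for an index $I$ chosen independently of $\eta_1,\eta_2,\dots$, we obtain

$$
\|\Delta^rW_I^{(k)}\|\ge(\varepsilon/3)^{k-1}\|\Delta^rW_I^{(1)}\|\quad\text{with probability at least }1-2k\varepsilon. \tag{5}
$$

---

We first apply these lemmas to an arbitrary system. Let $p(\beta)$ be the law of a patch as $L\to\infty$, assumed to exist and to be the same for all patches. In the *ideal limit*, every $\beta$ in the window is its own class, $p_I$ is replaced by $p(\beta)$, and averages over $I$ become uniform averages over $\beta$. Lemma 1 then holds unchanged.

**Theorem 1.** *Let $\varphi$ be real analytic and not a polynomial, for example softplus, and let the filters have biases. Fix any $N_c\ge1$ and $k\ge1$.*

*(a) In the ideal limit, $W^{(k)}(\beta)$ and $p(\beta)$ are almost surely non-analytic at exactly the same points of $(\beta_-,\beta_+)$.*

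*(b) Suppose the $r$-th distributional derivative of $p$ is bounded outside every neighborhood of an interior point $\beta_c$, but is not a bounded function on the whole window. Let $\bar p_I$ be the average of $p$ over bin $I$. Let $N\to\infty$, with $n$ and $L$ growing fast enough that $\max_I\|p_I-\bar p_I\|=o(h^r)$ in probability. Then $\hat\beta_r\to\beta_c$ in probability.*

*Proof.* Let $\mathcal V$ be either the space of functions analytic at a given point $\beta_0$, or the space of functions with bounded $r$-th derivative on the window. Suppose $p\notin\mathcal V$. We first show that, in the ideal limit, $W^{(1)}\notin\mathcal V$ almost surely.

The functions $\psi$ of a pattern for which $\sum_\tau\psi(\tau)p(\tau;\cdot)\in\mathcal V$ form a proper linear subspace. Choose $v\ne0$ orthogonal to it, and put

$$
\Psi(F,b)=\sum_\tau v(\tau)\varphi(F\cdot\tau+b).
$$

The usual universal approximation argument [13] shows that $\Psi\not\equiv0$. Indeed, suppose $\Psi\equiv0$ and choose $F$ with distinct values $F\cdot\tau$. Differentiating $\Psi(sF,b)$ at $s=0$ gives $\varphi^{(j)}(b)\sum_\tau v(\tau)(F\cdot\tau)^j=0$ for all $j$ and $b$. No derivative of $\varphi$ vanishes identically, so the Vandermonde determinant forces $v=0$, a contradiction.

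Since $\Psi$ is analytic, it is almost surely nonzero at the initial filter. Hence $f^{(0)}\notin\mathcal V$. Finally,

$$
W^{(1)}=\eta_0\,U_0\big(f^{(0)}-\langle u\rangle_{\mathcal T}\big), \tag{6}
$$

and $U_0$ has an analytic inverse. Therefore $W^{(1)}\notin\mathcal V$.

(a) By Lemma 1, $W^{(k)}$ is analytic wherever $p$ is. Conversely, let $p$ be singular at $\beta_0$. Given the past, $W^{(j+1)}$ is an affine function of $\eta_j$. If it were analytic at $\beta_0$ for two values of $\eta_j$, then $W^{(j)}$ would be analytic there too. By induction from $j=1$, $W^{(k)}$ is almost surely singular at $\beta_0$. Apply this to a countable dense subset of the singular set of $p$. Singular sets are closed, so the claim follows.

(b) Away from $\beta_c$, the moving average of $p$ over length $h$ has bounded derivatives up to order $r$. Lemma 1 therefore gives $\Delta^rW_I^{(k)}=O(h^r)$ in probability, uniformly outside each neighborhood of $\beta_c$.

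Let $w_I$ be Eq. (6) evaluated with $\bar p_I$ in place of $p_I$, so that $W_I^{(1)}=w_I+o(h^r)$. The step functions $w_I$ converge in $L^1$ to the ideal $W^{(1)}$. If $h^{-r}\max_I\|\Delta^rw_I\|$ were bounded along a subsequence, summation by parts against test functions would show that this limit has a bounded $r$-th derivative. Almost surely it does not, so the ratio diverges.

By Eq. (5) at the maximizing index, $h^{-r}\max_I\|\Delta^rW_I^{(k)}\|\to\infty$ in probability. The maximizer in Eq. (3) must therefore approach $\beta_c$. ∎

Part (a) covers the onset of magnetization in the ordered state of every Potts model. It also covers every thermal free-energy singularity of a translation-invariant finite-range model, such as $\mathbb Z_2$ gauge theory, once a patch contains each type of interaction term. Indeed, the energy density of a translation-invariant Gibbs state is then linear in $p$, and its integral over $\beta$ determines the free energy.

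To apply part (b) to the Ising model, we must control all correlations in a patch. Let $\langle\cdot\rangle_\beta$ be the plus state on $\mathbb Z^d$, with magnetization $m(\beta)$ and nearest-neighbor correlation $e(\beta)$. We use the Griffiths, FKG and GHS inequalities freely [14]. For $\beta'<\beta$ in a compact subset of $(0,\infty)$, let $d_A=\langle\sigma_A\rangle_\beta-\langle\sigma_A\rangle_{\beta'}\ge0$, where $\sigma_A=\prod_{x\in A}\sigma_x$. Define $d_m$ and $d_e$ similarly.

**Lemma 3.** *Let $A$ be a subset of a patch. If $|A|$ is even, then $d_A\le Cd_e$. If $|A|$ is odd, then $\langle\sigma_A\rangle_\beta\le Cm(\beta)$, and $d_A\le C[d_m+d_e/m(\beta')]$ whenever $m(\beta')>0$.*

*Proof.* Lebowitz's inequality [15] states that

$$
d_B\ge\big|\langle\sigma_A\sigma_B\rangle_\beta\langle\sigma_A\rangle_{\beta'}-\langle\sigma_A\rangle_\beta\langle\sigma_A\sigma_B\rangle_{\beta'}\big|.
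$$

For a bond $B$, it gives

$$
\langle\sigma_A\rangle_{\beta'}\,d_{A\triangle B}\le d_e+\langle\sigma_{A\triangle B}\rangle_{\beta'}\,d_A. \tag{7}
$$

Every even $A$ is a symmetric difference of boundedly many bonds, so $\langle\sigma_A\rangle\ge c$ by Griffiths' inequality. For odd $A$ and $x\in A$, the same inequality gives $\langle\sigma_A\rangle\ge m\langle\sigma_{A\setminus x}\rangle$ and $m\ge\langle\sigma_A\rangle\langle\sigma_{A\setminus x}\rangle$. Thus $cm\le\langle\sigma_A\rangle\le Cm$. Now iterate Eq. (7), starting from the empty set or from a single site. ∎

For $d\ge2$, the function $e$ is analytic for $\beta\ne\beta_c$ [16]. So is $m$, by Ref. [17] for $d\ge3$ and by the exact solution for $d=2$. Lemma 3 then shows that $p$ is locally Lipschitz away from $\beta_c$. It is not Lipschitz at $\beta_c$, since $m$ vanishes below $\beta_c$ and $m\ge c\sqrt{\beta-\beta_c}$ just above it [18].

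By Theorem 1(b), *the steepest step is consistent for the Ising model in every dimension $d\ge2$*. In two dimensions this also holds for the spin-symmetric state, because $e'$ diverges at $\beta_c$.

---

We now come to explicit rates for the original ReLU network. Take $H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y$ on an $L\times L$ square with plus boundary conditions, and let $\beta_-<\beta_c<\beta_+$. Let $\varphi(z)=\max(0,z)$, with no biases and any fixed convention for $\varphi'(0)$. Define $S\in\mathbb R^D$ by $S^{X,a}=\sum_{ij}F^a_{ij}$.

We treat three training regimes.

1. *Fixed duration.* The algorithm runs for any fixed $k\ge1$, with any $\lambda\ge0$.
2. *Arbitrary duration.* Plain gradient descent runs for any number of steps, with $\lambda>0$ and $\eta\le\eta_{\max}(K,\lambda)$. The filters satisfy $\|F\|\le K$ throughout, and $\|S\|\ge1/K$ when the last step is taken.
3. *Convergence.* The filters are obtained by any method and satisfy $\|F\|\le K$ and $\|S\|\ge1/K$. The matrix $W$ minimizes $E$ for these filters, with $\lambda>0$.

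**Theorem 2.** *Fix a regime and $\varepsilon>0$. There are constants $A_0,c,C$ with the following property. Suppose $L\ge2$, $h\le1/A_0$, and*

$$
h\ge A_0\Big[\Big(\frac{\log n}{n}\Big)^{4/5}+\frac{\log L}{L}\Big]\ \text{(strided)},\qquad
h\ge A_0\frac{\log L}{L}\ \text{(pooled, any }M\ge1). \tag{8}
$$

*Then, outside an event of probability $\varepsilon$,*

$$
|\hat\beta_1-\beta_c|\le Ch,\qquad c\,h^{1/8}\le\max_I\|\Delta W_I\|\le C\,h^{1/8}. \tag{9}
$$

*In regimes 2 and 3, Eq. (9) is asserted whenever the stated conditions on the filters hold. In regime 2, the constants do not depend on the number of steps.*

Choosing $h$ as small as allowed gives Table I. The step height gives the magnetization exponent:

$$
\frac{\log\max_I\|\Delta W_I\|}{\log h}=\frac18+O\Big(\frac1{|\log h|}\Big).
$$

The proof uses three facts from the exact solution [19]. Put $t=\beta-\beta_c$, let $|x|$ be the maximum norm, and define $\beta^*$ by $\sinh2\beta\sinh2\beta^*=1$.

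- **(E1)** $m=(1-\sinh^{-4}2\beta)^{1/8}$ for $t>0$, and $m=0$ otherwise. Hence $ct^{1/8}\le m\le Ct^{1/8}$ and $dm/d\beta\le Ct^{-7/8}$ for bounded $t>0$.
- **(E2)** $d_e\le C|\beta-\beta'|^{3/4}$, since $e$ is continuous and $e'$ diverges only logarithmically.
- **(E3)** $\langle\sigma_0\sigma_x\rangle_\beta\le e^{-2(\beta^*-\beta)|x|}$ for $t<0$. Here $2(\beta^*-\beta)$ is the exact inverse correlation length along an axis. Griffiths' inequality removes the prefactor, and the Messager–Miracle-Solé inequality [20] handles the other directions.

We first bound the finite-size effect. Let $m_R(\beta)$ be the magnetization at the center of $B_R=[-R,R]^2$ with plus spins outside. For $R\ge3$, put $t_R=5\log R/R$.

**Lemma 4.** *If $|t|\ge t_R$, then $0\le m_R-m\le CR^{-6}$. If $|t|\le t_R$, then $m_R\le Ct_R^{1/8}$.*

*Proof.* Let $t\le-t_R$. The boundary condition acts as a field of at most $2\beta$ on $8R$ sites. GHS concavity and (E3) give $m_R\le16\beta R\,e^{-2|t|R}\le CR^{-9}$.

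Let $t\ge t_R$, and work in a much larger box with plus boundary conditions. Let $\mathcal K$ be the union of the minus clusters that meet the complement of $B_R$. Let $\Omega$ be $B_R$ with $\mathcal K$ and its neighbors removed. The event $\Omega=V$ depends only on spins outside $V$, and on this event all spins bordering $V$ are plus. Monotonicity in the volume therefore gives

$$
\langle\sigma_0\rangle\ge m_R-2\Pr(0\notin\Omega).
$$

If $0\notin\Omega$, a minus cluster joins the origin or one of its neighbors to the complement of $B_R$. On the outer contour of this cluster, take a farthest dual site $x$, with $|x|=j+\frac12$ and $j\ge R$. The contour also contains a dual site $y$ with $|y|\le|x|$ and $|x-y|\ge j$. There are $O(j^3)$ such pairs.

In the Edwards–Sokal coupling, contour edges are open in the dual random-cluster model. That model has free boundary conditions and inverse temperature $\beta^*$ [21]. By Griffiths' inequality and (E3), it connects $x$ to $y$ with probability at most $e^{-2(\beta-\beta^*)j}\le e^{-2tj}\le j^{-10}$. Hence $\Pr(0\notin\Omega)\le C\sum_{j\ge R}j^{-7}\le CR^{-6}$. Letting the large box grow proves the first claim.

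Finally, if $|t|\le t_R$, then $m_R(\beta)\le m_R(\beta_c+t_R)\le Ct_R^{1/8}$, by the previous case and (E1). ∎

Next we bound the total error in the data. Let $\tilde p_I$ be the average of $p(\beta_i)$ over class $I$, and put $\ell=\log L/L$.

**Lemma 5.** *Given $\gamma,\varepsilon>0$, suppose the conditions on $h$ in Theorem 2 hold with $A_0$ large enough. Then $\max_I\|p_I-\tilde p_I\|\le\gamma h^{1/8}$ with probability at least $1-\varepsilon$.*

*Proof.* By FKG, the finite-volume state dominates the infinite-volume plus state. In a monotone coupling, a spin of a patch differs between the two with probability at most $(m_R-m)/2$, where $R$ is proportional to $L$. Lemma 4 gives

$$
\|\mathbb Ep_I-\tilde p_I\|\le C\ell^{1/8}\le CA_0^{-1/8}h^{1/8}.
$$

It remains to bound the fluctuations. For the strided network, Hoeffding's inequality bounds the probability that some class deviates from its mean by more than $\gamma h^{1/8}/2$ by

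$$
CN\exp(-c\gamma^2Mh^{1/4})\le Cn\exp(-c\gamma^2nh^{5/4}).
$$

By Eq. (8), this is small when $A_0$ is large.

For the pooled network we use Newman's covariance argument [22]. Let $\psi,\psi'$ be functions of two patches, bounded by one, and let $\Sigma,\Sigma'$ be the spin sums of those patches. The functions $\Sigma\pm\psi$ and $\Sigma'\pm\psi'$ are increasing, so FKG gives $|{\rm Cov}(\psi,\psi')|\le{\rm Cov}(\Sigma,\Sigma')$.

For two spins at distance $\rho\ge12$, fixing plus spins outside two boxes of radius $R=\lfloor\rho/4\rfloor$ bounds their covariance by $m_R^2-m^2$. By Lemma 4, this is at most $CR^{-6}$ unless $R\le5\log L/|t|$. In all cases it is at most $C(\log L/R)^{1/4}$. Summing over separations, each entry of the histogram of one configuration has variance at most

$$
\frac C{L^2}\Big[1+(\log L)^{1/4}\min\Big(L,\frac{\log L}{|t|}\Big)^{7/4}\Big]\le\frac{C\ell^2}{(\ell+|t|)^{7/4}}.
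$$

The sum of these bounds over the classes is at most $C(\ell^{1/4}+\ell^2h^{-7/4})$. By Chebyshev's inequality, the failure probability is at most $C\gamma^{-2}[(\ell/h)^{1/4}+(\ell/h)^2]\le C\gamma^{-2}A_0^{-1/4}$. ∎

*Proof of Theorem 2.* The key identity is

$$
\max(0,F\cdot\tau)=\tfrac12F\cdot\tau+\tfrac12|F\cdot\tau|. \tag{10}
$$

The first term has expectation $\frac12m\sum_{ij}F_{ij}$. The second is even under spin reversal, so it is a combination of even correlations. By Lemma 3 and (E2), its expectation changes by at most $C\|F\|h^{3/4}$ between adjacent classes.

Let $\mu_I$ be the increase of the class average of $m$ from class $I$ to class $I+1$. On the event of Lemma 5, and for $A_0$ large,

$$
\big\|\Delta f_I-\tfrac12\mu_IS\big\|\le C\|F\|\,\gamma h^{1/8}. \tag{11}
$$

This holds for all $I$ and *all filters simultaneously*, so the filters may depend on the data.

With $s_I=\beta_-+Ih-\beta_c$, fact (E1) gives

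$$
0\le\mu_I\le Ch\,(h+|s_I|)^{-7/8}. \tag{12}
$$

If bin $J$ contains $\beta_c$, the average of $m$ is zero in class $J-1$ and at least $ch^{1/8}$ in class $J+2$. Hence some deterministic index $I_*$ has $\mu_{I_*}\ge ch^{1/8}$.

We claim that in each regime, with the required probability and for all sufficiently small $\gamma$,

$$
\|\Delta W_{I_*}\|\ge c_1h^{1/8},\qquad \|\Delta W_I\|\le C_1(\mu_I+\gamma h^{1/8})\ \text{ for all }I, \tag{13}
$$

where $c_1,C_1$ do not depend on $\gamma$. Granting this, choose $\gamma\le c_1/(2C_1)$ and then choose $A_0$. The maximizer satisfies $\mu_{\hat I}\ge c_1h^{1/8}/(2C_1)$, so Eq. (12) gives $|s_{\hat I}|\le Ch$. The bounds on the height also follow from Eqs. (12) and (13).

*Regime 1.* Choose $K$ so that $\|F^{(0)}\|\le K$ and $\|S^{(0)}\|\ge1/K$ with probability close to one. The upper bound in Eq. (13) follows from Lemma 1 and Eq. (11). Since $U_0'\ge c$ on bounded sets, Eqs. (6) and (11) give $\|\Delta W_{I_*}^{(1)}\|\ge ch^{1/8}$. Equation (5) carries this bound to step $k$.

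*Regimes 2 and 3.* The hidden units satisfy $0\le u^{X,a}\le\bar u$, where $\bar u$ depends on $K$. In particular, $\nabla G\ge0$ componentwise. By Eq. (2), every entry of $W$ is at most $\bar u/\lambda$. This follows by induction in regime 2 when $2\eta\lambda\le1$, and from $g_I=0$ in regime 3.

In the same way, the identity $\sum_I[f_I-\nabla G(W_I)]=0$ gives $\sum_IW_I=0$. Thus $Z\ge1$ by Jensen's inequality. Averaging the Hessian of $G$ along the segment between two adjacent rows, we obtain

$$
\Delta g_I=\Delta f_I-(\lambda+Q_I)\Delta W_I,\qquad 0\le Q_I\le\Lambda:=D\bar u^2e^{D\bar u^2/\lambda}, \tag{14}
$$

where $Q_I$ is a symmetric matrix.

In regime 3 we have $\Delta g_I=0$, so

$$
\frac{\|\Delta f_I\|}{\lambda+\Lambda}\le\|\Delta W_I\|\le\frac{\|\Delta f_I\|}{\lambda}.
$$

Together with Eq. (11), this proves Eq. (13).

In regime 2, take $\eta_{\max}=1/[2(\lambda+\Lambda)]$. Equation (14) gives

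$$
\|\Delta W_I^{(j+1)}\|\le(1-\eta_j\lambda)\|\Delta W_I^{(j)}\|+\eta_j\|\Delta f_I^{(j)}\|.
$$

Hence $\|\Delta W_I^{(k)}\|\le\lambda^{-1}\max_{j<k}\|\Delta f_I^{(j)}\|$ for every $k$.

For the lower bound, apply Lemma 2 only at the last step, with $v=\Delta W_{I_*}^{(k-1)}$ and $w=\Delta g_{I_*}^{(k-1)}$. Equation (14) gives $\|\Delta f_{I_*}^{(k-1)}\|\le(2/\eta)\max(\|v\|,\eta\|w\|)$. With conditional probability at least $1-2\varepsilon'$, therefore,

$$
\|\Delta W_{I_*}^{(k)}\|\ge\frac{\varepsilon'\eta}{6}\|\Delta f_{I_*}^{(k-1)}\|.
$$

Equation (11) again proves Eq. (13). ∎

Regime 1 used only local Lipschitz continuity of $U_j$ and a positive lower bound on $U_0'$ on bounded sets, so it also covers Adam with the usual regulator. For plain gradient descent, the same proof works with the scalar $W_{\rm sum}$ in place of the full row. The conditions in regimes 2 and 3 can be checked on the trained network. They can also be enforced, with probability close to one, by projecting the filters onto a ball and leaving one filter at its initial value.

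---

The strided network reads a bounded number of spins in each configuration. As $L\to\infty$, its well-separated patches become independent with law $p(\beta)$. This follows from Lemma 4 by monotone coupling with independent plus boxes. We now show that no estimator can extract a better power of $n$ from these data, even if it knows the exact solution. The exponent is the classical one for locating a cusp [23], here of order $1/8$.

**Theorem 3.** *Let the Hamiltonian be $JH$ with unknown $J$. At each $\beta_i$, observe $P$ independent patches with law $p(J\beta_i)$. There are constants $\kappa,c>0$ such that, for all large $n$, every estimator of the critical point $\beta_c/J$ has error at least $cn^{-4/5}$ with probability at least $1/3$, either for $J=1$ or for $J=1+\kappa n^{-4/5}$.*

*Proof.* Put $\delta=\kappa n^{-4/5}$. All patterns have probability bounded below. The relative entropy between $p(\beta)$ and $p((1+\delta)\beta)$ is therefore at most $C\sum_Ad_A^2$. Lemma 3, (E1) and (E2) give

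$$
d_A\le C\times\begin{cases}\delta^{3/4},&t<-\beta_+\delta,\\ \delta^{1/8},&|t|\le\beta_+\delta,\\ \delta\,t^{-7/8}+\delta^{3/4}t^{-1/8},&t>\beta_+\delta.\end{cases}
$$

Summing the squares over the equally spaced $\beta_i$ bounds the total relative entropy by $C(n\delta^{5/4}+\delta^{1/4})$. For small $\kappa$ and large $n$, Pinsker's inequality bounds the total variation distance between the two data sets by $1/3$.

The two critical points differ by $\beta_c\delta/(1+\delta)$. The probabilities of an error of at least half this distance, under the two hypotheses, thus sum to at least $2/3$. ∎

The change of readout matters, because the tanh fit can be inconsistent even with perfect data. Take the ideal limit, one $1\times1$ ReLU filter and one Adam step. Let $\bar m\in(0,1)$ be the average of $m$ over the window. By Eqs. (6) and (10), as Adam's regulator tends to zero, $W_{\rm sum}$ tends to a nonzero multiple of ${\rm sign}(m(\beta)-\bar m)$. This step lies at $\beta_{\rm step}$, where

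$$
\sinh2\beta_{\rm step}=(1-\bar m^8)^{-1/4}>1. \tag{15}
$$

The step is an $L^2$ limit of tanh curves, so least-squares fits converge to it. Their centers converge to $\beta_{\rm step}$. Otherwise the fits would be convex or concave near $\beta_{\rm step}$, and their limit could not jump there.

For a small fixed regulator, the fitted center therefore exceeds $\beta_c$ by an amount that depends on the window, while Theorem 2 still applies to the steepest step. The eighth power in Eq. (15) can make the bias look harmless: for $\bar m=0.7$ it is about 1%.

---

To summarize, the trained weights of a temperature classifier give the exact critical point of the Ising model in every dimension $d\ge2$. In two dimensions they also give the exponent $1/8$, with explicit errors in $L$ and $n$. For the strided architecture, the dependence on $n$ is optimal up to a logarithm.

The proofs also explain why a network that is only asked for the temperature reveals a transition. All rows of $W$ obey one analytic update rule and differ only through the local statistics of their classes. Training therefore adds no singularity, and a generic step removes none. For ReLU filters, Eq. (10) passes the magnetization to the weights with amplitude $\frac12\sum_{ij}F_{ij}$. This is the sum whose sign distinguished cases (A) and (B) in Ref. [4].

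Our protocol differs from that experiment. It uses zero initial output weights, full batches, balanced classes, random step sizes, and a boundary condition in place of a weak field. The constants are not optimized, and in regime 1 they deteriorate with $k$, so we make no claim about the accuracy at $L\le32$. It remains open whether unconstrained training keeps $S$ away from zero for all time. It would also be interesting to obtain finite-data rates for transitions of infinite order, which Theorem 1 detects only in the ideal limit.

**References**

[1] J. Carrasquilla and R. G. Melko, Nat. Phys. **13**, 431 (2017).

[2] L. Wang, Phys. Rev. B **94**, 195105 (2016).

[3] E. P. L. van Nieuwenburg, Y.-H. Liu and S. D. Huber, Nat. Phys. **13**, 435 (2017).

[4] A. Tanaka and A. Tomiya, J. Phys. Soc. Jpn. **86**, 063001 (2017); arXiv:1609.09087.

[5] K. Kashiwa, Y. Kikuchi and A. Tomiya, arXiv:1812.01522.

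[6] K.-I. Aoki, T. Fujita and T. Kobayashi, arXiv:1901.03817.

[7] J. Arnold and F. Schäfer, Phys. Rev. X **12**, 031044 (2022).

[8] J. Arnold, N. Lörch, F. Holtorf and F. Schäfer, arXiv:2311.10710.

[9] G. Issa and R. Scalettar, arXiv:2610.34769.

[10] C. C. Bakker and L. Giomi, arXiv:2612.29161.

[11] Y. Cai and Z. Li, arXiv:2611.29768.

[12] D. P. Kingma and J. Ba, arXiv:1412.6980.

[13] M. Leshno, V. Y. Lin, A. Pinkus and S. Schocken, Neural Networks **6**, 861 (1993).

[14] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017); R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[15] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[16] S. Ott, arXiv:1905.12928 and arXiv:2003.05879.

[17] L. D'Alimonte and L. Gassmann, arXiv:2604.18558.

[18] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987); H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

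[19] L. Onsager, Phys. Rev. **65**, 117 (1944); C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[20] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[21] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[22] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[23] B. L. S. Prakasa Rao, Ann. Math. Stat. **39**, 76 (1968); S. Dachian, N. Kordzakhia, Yu. A. Kutoyants and A. Novikov, arXiv:1711.03740.
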